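\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate,array}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\TCR}{\mathrm{TCR}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\TC}{\mathrm{TC}}
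\newcommand{\KR}{\mathrm{KR}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\uH}[1]{H\underline{#1}}
\newcommand{\eps}{\varepsilon}

\title{On the real topological cyclic homology of $\mathbb{Z}/2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We compute the equivariant homotopy groups of the real topological cyclic
homology of $\Z/2^n$ in terms of algebraic $K$-theory. The computation applies
to every finite quotient $R$ of a $2$-adic ring of integers in which $2 \ne 0$.
We first show that for any commutative ring, $\TCR$ modulo a periodicity element
of degree $4-4\sigma$ is an equaliser built from non-abelian derived functors.
For the rings $R$ we evaluate this equaliser and split off its homotopy groups.
This gives the order of $\pi_m^{\Z/2}\TCR(R)$ for all large $m$, and the group
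itself in at least six of the eight residue classes of $m$ modulo $8$. Granting
the real Dundas--Goodwillie--McCarthy theorem announced by Harpaz, Nikolaus and
Shah, we obtain the same results for the symmetric, symplectic and orthogonal
$K$-groups of $R$.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The algebraic $K$-groups of $\Z/p^n$ are accessible through topological cyclic
homology. Antieau, Krause and Nikolaus \cite{AKN} have given an algorithm that
computes them, and have found their orders in all large degrees. Replacing the
general linear groups by orthogonal or symplectic groups leads to hermitian
$K$-theory, where the corresponding tool is the real topological cyclic homology
$\TCR$, a genuine $\Z/2$-spectrum with underlying spectrum $\TC$. When $p$ is odd
its equivariant homotopy groups are eigenspaces of an involution on $\TC_\ast$.
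When $p = 2$ they contain much more, and they have not been computed even for
$\Z/4$. In this paper we compute them, taking ordinary $K$-theory as the input.
From now on $\TCR$ is $2$-typical and $2$-completed, and rings are commutative
with trivial involution.

There are two earlier lines of work. Dotto, Moi and Patchkoria \cite{DMP} write
the geometric fixed points $\TCR(A)^{\phi}$ as an equaliser, which they evaluate
for $\Z$ and for perfect fields. Dotto \cite{Dot} treats all fields. Read
\cite{Rea} applies the equaliser to $\Z/4$. He relates its terms to non-abelian
derived functors, studies low degrees by computer, and proves that the logarithm
of the order of $\pi_m\TCR(\Z/4)^\phi$ grows quadratically. In a different
direction, Park \cite{Par} filters $\TCR$ by equivariant suspensions of syntomic
cohomology. From this he obtains the equivariant homotopy groups for truncated
polynomial algebras. For $\Z/2^n$ he identifies the slices, which give the input
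of a spectral sequence but not its differentials or extensions.

Our approach combines the two. Let $\sigma$ be the sign representation and
$\rho = 1+\sigma$. For a ring $A$ let $E_A$ be the derived reduction
$A \otimes^{L}_{\Z} \F_2$, regarded as an $A$-module through the Frobenius. In
Section~\ref{sec:periodicity} we define
\[Q(A) = \mathrm{hoeq}\big(N_A(E_A)^{C_2} \rightrightarrows E_A \otimes_A E_A\big),
\qquad Q_m(A) = \pi_m Q(A),\]
where $N_A(V)^{C_2}$ is the non-abelian derived functor of
$V \mapsto (V \otimes_A V)^{C_2}$. The construction is modelled on the complex
that Kato \cite{Kat} uses to describe the Witt groups of a field of
characteristic $2$, which was related to $\TCR$ in \cite{Dot}.

\begin{introtheorem}\label{thm:A}
There is a class $b \in \pi_{4-4\sigma}\TCR(\Z)$ such that for every commutative
ring $A$, the cofibre of
\[b : \Sigma^{4-4\sigma}\TCR(A) \to \TCR(A)\]
has contractible underlying spectrum, and has geometric fixed points naturally
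equivalent to $Q(A)$.
\end{introtheorem}

Now let $\cO$ be the ring of integers of a finite extension of $\mathbb{Q}_2$,
with uniformiser $\varpi$, residue field $k = \F_q$ and ramification index
$e = 2h+\eps$, where $\eps \in \{0,1\}$. Throughout the paper
\[R = \cO/\varpi^n \qquad \text{with } n > e,\]
and $\fm$ is the maximal ideal of $R$. The excluded quotients, with $n \le e$, are
the truncated polynomial algebras treated by Park. For $j \ge 2$ put
\[s_j = 2h(j-1) + \eps \cdot
\begin{cases} 2\lfloor j/4 \rfloor & \text{if $j$ is even,}\\
2\lfloor j/4 \rfloor + 1 & \text{if $j$ is odd.}\end{cases}\]
In Section~\ref{sec:Q} we evaluate $Q(R)$. Above degree $2$ the answer does not
depend on $n$.

\begin{introtheorem}\label{thm:B}
For $m \ge 3$ the group $Q_m(R)$ has order $q^{s_m+s_{m+1}}$. It is elementary
abelian unless $e$ is odd and $4 \mid m$. In that case it is the sum of
$W_2(k)^{2}$ and an elementary abelian group.
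\end{introtheorem}

To state the main result, let $\TCR(R,\fm)$ be the fibre of $\TCR(R) \to \TCR(k)$
and put
\[P(i,d) = \pi^{\Z/2}_{i\rho+d}\TCR(R,\fm).\]
This agrees with $\pi^{\Z/2}_{i\rho+d}\TCR(R)$ when $i \ge 0$ and $i+d \ge 1$.
Write $K_m$ for the $2$-primary part of $K_m(R)$ when $m \ge 1$, and put $K_m = 0$
for $m \le 0$. By \cite{AKN} there is a least $i_0 \ge 1$ such that $K_{2i} = 0$
for all $i \ge i_0$. For $\Z/2^n$ it is $2^{n-2}+1$, by Krause and Senger
\cite{KS}. For odd $m \ge 2i_0-1$ the Toda brackets $\langle 2,\eta,-\rangle$ and
$\langle \eta,2,-\rangle$ define homomorphisms
\[v : K_m \to K_{m+2}/2, \qquad w : K_m[2] \to K_{m+2}/2.\]
They come from the action of $v_1$ on mod $2$ syntomic cohomology, which is
studied in \cite{AKN} and \cite{HLS}. Let $\overline{K}_{m+2}$ denote the cokernel
of $v$.

\begin{introtheorem}\label{thm:C}
For $i \ge 0$ and $d \ge 5$ we have
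\[P(i,d) \cong Q_{i+d}(R) \oplus P(i+4,d-8).\]
For all $i$ we have $P(i,-4) = P(i,-3) = 0$ and $P(i,-2) \cong K_{2i-2}$. For
$i \ge i_0$ we have
\[P(i,-1) \cong K_{2i-1}, \qquad P(i,0) \cong K_{2i+1}/2,\]
and there are short exact sequences
\begin{align*}
0 \to K_{2i+3}/2 \to{} &P(i,1) \to K_{2i+1}[2] \to 0\\
0 \to \overline{K}_{2i+5} \to{} &P(i,2) \to K_{2i+3}[2] \to 0\\
0 \to P(i+1,2) \to{} &P(i,3) \to \ker(v|_{K_{2i+3}}) \to 0.
\end{align*}
In the first two, twice any lift of an element $z$ of the quotient is $w(z)$,
which determines the extension. Finally, for $i \ge i_0$ the group $P(i,4)$ is a
subgroup of $Q_{i+4}(R)$, and
\[|P(i,3)| = q^{(i+2)(n-1)}\,|\overline{K}_{2i+5}|\,|\overline{K}_{2i+7}|,
\qquad |P(i,4)| = q^{s_{i+5}}\,|\overline{K}_{2i+7}|.\]
\end{introtheorem}

The first isomorphism preserves the underlying degree $m = 2i+d$, and iterating
it moves $d$ into the range $-3 \le d \le 4$. So the theorem gives the order of
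$\pi_m^{\Z/2}\TCR(R)$ for every $m \ge 2i_0+3$. It gives the isomorphism type as
well, with two exceptions: we do not solve the extension problem for $P(i,3)$,
and when $e$ is odd and $4 \mid i$ we do not determine the number of summands
$\Z/4$ in $P(i,4)$. For example, with the $K$-groups listed in \cite{AKN}
Figure~1 we find:
\[\begin{tabular}{>{$}c<{$}>{$}c<{$}>{$}c<{$}}
m & \pi_m^{\Z/2}\TCR(\Z/4) & \pi_m^{\Z/2}\TCR(\Z/8)\\ \hline
5 & (\Z/2)^5 & (\Z/2)^5\\
6 & (\Z/2)^5 & (\Z/2)^5\\
7 & (\Z/2)^8 \oplus \Z/8 & (\Z/2)^7 \oplus (\Z/16)^2\\
8 & (\Z/2)^8 \oplus (\Z/4)^2 & (\Z/2)^8 \oplus (\Z/4)^2
\end{tabular}\]
The logarithm of $|K_m|$ is $O(m)$, so in large degrees the summands $Q_\ast(R)$
make up almost all of the answer.

\begin{introcorollary}\label{cor:D}
For each fixed $i \ge 0$ we have
\[\log_q |P(i,m-2i)| = \tfrac{3}{32}(2e-\eps)\,m^2 + O(m).\]
For $R = \Z/2^n$ with $n \ge 2$, and for all $j \ge 0$, we have
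\[P(0,8j+5) \cong (\Z/2)^{(j+1)(6j+5)}, \qquad P(2,8j-3) \cong (\Z/2)^{j(6j+1)}.\]
\end{introcorollary}

We prove Theorem~\ref{thm:C} and Corollary~\ref{cor:D} in Section~\ref{sec:TCR}.
Park's filtration enters only through finiteness and the vanishing of $P(i,-4)$
and $P(i,-3)$. Two consecutive zeros are enough to split the long exact sequence
coming from Theorem~\ref{thm:A}, and so we never have to compute a differential.
The use of such a gap next to the multiples of $\rho$ is familiar from \cite{HHR}
and \cite{Gre}. Our results also correct some of the low degree values in
\cite{Rea}; see Remark~\ref{rem:read}.

\subsection*{Relation to hermitian \texorpdfstring{$K$}{K}-theory}
\addcontentsline{toc}{subsection}{Relation to hermitian \texorpdfstring{$K$}{K}-theory}

Let $\mathrm{GW}^s_m(R)$, $\mathrm{KSp}_m(R)$ and $\mathrm{GW}^q_m(R)$ be the
homotopy groups of the group completions of the groupoids of unimodular symmetric
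bilinear, alternating and quadratic forms over $R$. Let $\KR^{gs}$ denote genuine
symmetric real $K$-theory \cite{CDH2}. Harpaz, Nikolaus and Shah \cite{HNS} have
announced a real Dundas--Goodwillie--McCarthy theorem, which gives an equivalence
of $\Z/2$-spectra
\begin{equation}\label{eq:dgm}\KR^{gs}(R,\fm) \simeq \TCR(R,\fm).\end{equation}
Their work also underlies the applications in \cite{Rea} and \cite{Par}. As it
has not yet appeared, we state (\ref{eq:dgm}) as a hypothesis. It is used only in
the following corollary.

\begin{introcorollary}
Assume (\ref{eq:dgm}). For $m \ge 5$ the $2$-primary parts of
$\mathrm{GW}^s_m(R)$, $\mathrm{KSp}_m(R)$ and $\mathrm{GW}^q_m(R)$ are
respectively the groups
\[P(0,m), \qquad P(2,m-4), \qquad P(4,m-8)\]
of Theorem~\ref{thm:C}. In particular the $2$-primary part of
$\mathrm{KSp}_{8j+1}(\Z/2^n)$ is $(\Z/2)^{j(6j+1)}$ for all $j \ge 1$ and
$n \ge 2$.
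\end{introcorollary}
\begin{proof}
By Karoubi periodicity in the form proved in \cite{CDH2}, together with the
comparison theorem of \cite{HS}, the three groups are
$\pi_{i\rho+m-2i}\KR^{gs}(R)$ for $i = 0,2,4$. The corresponding groups of $k$
are finite of odd order for $m \ge 3$, by \cite{CDH3} Section~3.1 and Theorem~6.
So the $2$-primary parts are the homotopy groups of $\KR^{gs}(R,\fm)$, and we
apply (\ref{eq:dgm}) and Corollary~\ref{cor:D}.
\end{proof}

\section{Preliminaries and conventions}

This section fixes notation and states the results that we use from the
literature. Tensor products and norms are derived, and we often identify a ring
or module with its non-equivariant Eilenberg--MacLane spectrum.

\subsection{Equivariant homotopy groups}

Two groups of order $2$ occur: the subgroup $\Z/2 \le O(2)$ generated by a
reflection, and its Weyl group $C_2$. Let $G$ be either. For a genuine
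$G$-spectrum $Y$ we write $Y^{\un}$ for the underlying spectrum, $Y^\phi$ for the
geometric fixed points and $\pi_VY$ for the equivariant homotopy groups. The map
$a : S^0 \to S^\sigma$ gives a long exact sequence
\begin{equation}\label{eq:a}
\dotsb \to \pi_{V+\sigma}Y \xrightarrow{a} \pi_VY \xrightarrow{\res}
\pi_{|V|}Y^{\un} \xrightarrow{\tr} \pi_{V+\sigma-1}Y \xrightarrow{a} \dotsb.
\end{equation}
In a fixed degree $V$, the composite $\tr \circ \res$ is multiplication by
$[G] \in \pi_0\Sph$, and $\res \circ \tr$ is the sum of the identity and the Weyl
action. The Weyl action changes sign when $V$ changes by $1-\sigma$. If $\res$ is
bijective in degree $V$ then the Weyl action is trivial there, and the transfer
into degree $V$ is identified with multiplication by $2$.

The group $\pi_\sigma\Sph \cong \Z$ is generated by the equivariant Hopf map
$\tilde\eta$. Its underlying map is $\eta$, and it has degree $\pm2$ on geometric
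fixed points. We write $\uH{D}$ for the Eilenberg--MacLane spectrum of the
constant Mackey functor on an abelian group $D$. We have
$\pi_\ast\uH{\Z}^\phi = \F_2[t]$ with $|t| = 2$, where $t$ is the image of the
class $u \in \pi_{2-2\sigma}\uH{\Z}$ with $\res(u) = 1$.

\begin{lemma}\label{lem:point}
Let $D$ be an abelian group.
\begin{enumerate}[(i)]
\item If $2D = 0$ and $l \ge 0$, then $\pi_m(\Sigma^{l\sigma}\uH{D})$ is $D$ for
$0 \le m \le l$ and zero otherwise.
\item We have $\pi_{j\rho}\uH{D} = 0$ for $j \ne 0$, and $\pi_{j\rho+d}\uH{D} = 0$
for all $j$ when $-3 \le d \le -1$.
\item We have $\pi_{j\rho+d}\uH{D} = 0$ when $j \ge 0$ and $j+d \ge 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cellular complex for (i) has $D$ in degrees $0$ to $l$, with differentials
alternately $2$ and $0$. If $j \le 0$ then $\Sigma^{-j\rho}\uH{D}$ is
$(-j)$-connective. If $j > 0$ then
$\pi_{j\rho+d}\uH{D} = \tilde{H}^{-j-d}(\Sigma\mathbb{RP}^{j-1};D)$, which vanishes
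unless $j \ge 2$ and $j+d \le -2$. These facts give (ii) and (iii).
\end{proof}

\subsection{Relative norms}

For a ring $A$ put $M_A = \uH{A}^\phi$. This is a commutative $A$-algebra through
the Frobenius map $A \simeq (N_{\{e\}}^{C_2}A)^\phi \to \uH{A}^\phi$. For an
$A$-module spectrum $V$ put
\[N_A(V) = \uH{A} \otimes_{N_{\{e\}}^{C_2}A} N_{\{e\}}^{C_2}V.\]
This is a symmetric monoidal functor to $\uH{A}$-modules in $C_2$-spectra, and it
commutes with geometric realisations in $(A,V)$. The standard properties of the
norm \cite{HHR} give
\begin{gather*}
N_A(V)^{\un} \simeq V \otimes_A V, \qquad N_A(V)^\phi \simeq M_A \otimes_A V,
\qquad N_A(\Sigma V) \simeq \Sigma^\rho N_A(V),\\
N_A(V \oplus V') \simeq N_A(V) \oplus N_A(V') \oplus
\big((C_2)_+ \otimes V \otimes_A V'\big).
\end{gather*}
For connective $V$, the fixed points $N_A(V)^{C_2}$ compute the non-abelian
derived functors of $V \mapsto (V \otimes_A V)^{C_2}$; see \cite{Rea} Section~2.2.

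\begin{lemma}\label{lem:cyclic}
Let $x \in A$ be a non-zero-divisor. Then $\pi_0N_A(A/x) \cong A/(x^2,2x)$, and
there is a cofibre sequence of $N_A(A/x)$-modules
\[\Sigma^\sigma\uH{A/x} \to N_A(A/x) \xrightarrow{\mu} \uH{A/x},\]
where $\mu$ is the multiplication map and both outer terms are modules through
$\mu$.
\end{lemma}
\begin{proof}
By \cite{DMP} Lemma~5.1, which describes the norm of a cofibre, $N_A(A/x)$ is the
total cofibre of the right hand square below. Here $\nabla$ is the fold map.
\[\begin{tikzcd}
(C_2)_+ \otimes \uH{A} \ar[r,"x"] \ar[d,"\nabla"] & (C_2)_+ \otimes \uH{A} \ar[d,"\nabla"]\\
\uH{A} \ar[r,"x"] & \uH{A}
\end{tikzcd}
\qquad
\begin{tikzcd}
(C_2)_+ \otimes \uH{A} \ar[r,"x"] \ar[d,"\nabla"] & (C_2)_+ \otimes \uH{A} \ar[d,"x\nabla"]\\
\uH{A} \ar[r,"x^2"] & \uH{A}
\end{tikzcd}\]
This gives $\pi_0$. The left square has total cofibre $\Sigma^\sigma\uH{A/x}$. It
maps to the right square by $x$ on the terminal corner and by the identity
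elsewhere, so we get a cofibre sequence of $\uH{A}$-modules of the stated form.

A map from a connective $C_2$-spectrum to $\uH{A/x}$ is determined by its effect
on the underlying $\pi_0$, because the restriction map of $\underline{A/x}$ is
injective. So the second map is $\mu$, and $\Sigma^{-\sigma}\mathrm{fib}(\mu)$ is
$\uH{A/x}$ with some $N_A(A/x)$-module structure. As $N_A(A/x)$ is connective,
such a structure is determined by the action on homotopy Mackey functors, hence
by the action of the underlying ring $A/x$. This action is the standard one.
\end{proof}

\subsection{Real topological cyclic homology}

For the rings we consider, the definitions of $\TCR$ used in \cite{DMP} and in
\cite{Par} agree after $2$-completion, by \cite{QS}.

\begin{theorem}[\cite{DMP} Theorems~A and~D]\label{thm:dmp}
For a ring $A$ there are natural equivalences $\THR(A)^\phi \simeq N_A(M_A)$ and
\[\TCR(A)^\phi \simeq \mathrm{hoeq}\big(f,r : N_A(M_A)^{C_2} \rightrightarrows
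M_A \otimes_A M_A\big),\]
where $f$ is the map to the underlying spectrum and $r$ is the map to the
geometric fixed points. For a finite field $k$ of characteristic $2$ we have
$\TCR(k) \simeq \uH{\Z_2} \oplus \Sigma^{-1}\uH{\Z_2}$.
\end{theorem}

The equaliser is $(-1)$-connective and its homotopy groups have bounded $2$-power
exponent, so completion does not affect it. The map into the equaliser is induced
by $\TCR(A) \to \THR(A)^{C_2}$ and the canonical map
$(\THR(A)^{C_2})^\phi \to (\THR(A)^\phi)^{C_2}$. Both are lax monoidal, so the
equivalence is one of commutative ring spectra. The last statement of the theorem
and Lemma~\ref{lem:point}(iii) show that $P(i,d) \cong \pi_{i\rho+d}\TCR(R)$ for
$i \ge 0$ and $i+d \ge 1$.

\begin{theorem}[\cite{Par} Theorem~1.1]\label{thm:park}
For a quasisyntomic ring $A$, the spectrum $\TCR(A)$ has a natural complete
exhaustive decreasing filtration. Its $j$th graded piece is the $j\rho$-fold
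suspension of the Eilenberg--MacLane spectrum of the syntomic complex
$\Z_2(j)(A)$, regarded as a complex of constant Mackey functors.
\end{theorem}

\begin{theorem}[\cite{AKN} Theorems~1.1 and~1.4, Proposition~1.5]\label{thm:akn}
For $j \ge 1$ the cohomology of $\Z_2(j)(R)$ is finite and lies in degrees $1$
and $2$, while $\Z_2(j)(k) = 0$. We have $\pi_m\TC(R,\fm) \cong K_m$. The groups
$K_{2j}$ vanish for large $j$, and $|K_{2j-1}|/|K_{2j-2}| = q^{j(n-1)}$ for
$j \ge 2$.
\end{theorem}

\section{A periodicity element for \texorpdfstring{$\TCR$}{TCR}}\label{sec:periodicity}

In this section we prove Theorem~\ref{thm:A}. The class $b$ plays the role of the
Karoubi periodicity element of \cite{CDH2}, but we construct it directly, without
a trace map.

\subsection{Construction of the class \texorpdfstring{$b$}{b}}

Write $t_1$ and $t_2$ for the images of $t$ in the two factors of
$M_A \otimes_A M_A$.

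\begin{lemma}\label{lem:b}
There is a class $b \in \pi_{4-4\sigma}\TCR(\Z)$ whose underlying class is a unit
in $\TC_0(\Z) = \Z_2$, and whose image in $\pi_4\THR(\Z)^\phi$ is $t_1t_2$.
\end{lemma}
\begin{proof}
The norm of $t$ is a class $N(t) \in \pi_{2\rho}N_\Z(M_\Z)$. Put
$\beta = u\,N(t) \in \pi_4N_\Z(M_\Z)$. On underlying spectra $u$ and $N(t)$ become
$1$ and $t_1t_2$, and on geometric fixed points they become $t_1$ and $t_2$. So
$f(\beta) = t_1t_2 = r(\beta)$, and $\beta$ lifts to $\pi_4\TCR(\Z)^\phi$.

The obstruction to lifting further to $\pi_{4-4\sigma}\TCR(\Z)$ lies in
\[\pi_{-1}\big(\Sigma^{4\sigma-4}\TC(\Z)\big)_{h\Z/2} \cong \TC_{-1}(\Z)_{\Z/2}.\]
The map $\TC_{-1}(\Z) \to \TC_{-1}(\F_2) = \Z_2$ is an isomorphism \cite{HM}, and
the action on the target is trivial by Theorem~\ref{thm:dmp}. So this group is
torsion-free. Since $\pi_4\TCR(\Z)^\phi$ is torsion, a lift $b$ exists.

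The map $\TCR(\Z) \to \THR(\Z)^\wedge_2 \to \uH{\Z_2}$ sends $b$ to $\res(b)u^2$.
On geometric fixed points this class is the image of $t_1t_2$ under
multiplication, which is $t^2 \ne 0$. Hence $\res(b)$ is odd.
\end{proof}

\subsection{The cofibre of \texorpdfstring{$b$}{b}}

Put $E_A = M_A \otimes_{M_\Z} \F_2 = M_A/t$, a commutative $A$-algebra. If $A$ is
torsion-free then $\pi_\ast M_A = (A/2)[t]$, so $E_A$ is the discrete ring $A/2$
with structure map $x \mapsto x^2$. A simplicial resolution by polynomial rings
shows that in general $E_A$ is the simplicial commutative ring
$A \otimes_\Z \F_2$, with structure map given by reduction followed by Frobenius.

\begin{definition}
Let $Q(A)$ be the homotopy equaliser of the two ring maps
$f,r : N_A(E_A)^{C_2} \to E_A \otimes_A E_A$, where $f$ is the map to the
underlying spectrum and $r$ is the composite
\[N_A(E_A)^{C_2} \to N_A(E_A)^\phi \to N_A(E_A)^\phi/t \simeq E_A \otimes_A E_A.\]
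\end{definition}

Since $b$ is an underlying unit, the following gives Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:cofibre}
There is a natural equivalence $\TCR(A)^\phi/b \simeq Q(A)$.
\end{theorem}
\begin{proof}
Put $\Lambda = \TCR(\Z)^\phi$. The map $M_A \to E_A$ induces a map from the
equaliser diagram of Theorem~\ref{thm:dmp} to the one defining $Q(A)$, compatible
with the factorisations of $r$ through geometric fixed points. The first is a
diagram of $\Lambda$-algebras, and the second is a diagram of $Q(\Z)$-algebras.

By Lemmas~\ref{lem:point} and~\ref{lem:cyclic}, both terms defining $Q(\Z)$ have
homotopy only in degrees $0$ and $1$. So $Q_4(\Z) = 0$, and $\Lambda \to Q(\Z)$
extends to a $\Lambda$-linear map $\Lambda/b \to Q(\Z)$. Fix such an extension.
It gives a natural map of $C_2$-spectra
\[N_A(M_A)/b \to N_A(E_A)\]
that commutes with $f$ and $r$, and hence a natural map
$\TCR(A)^\phi/b \to Q(A)$. Let $U$ be the fibre of the displayed map. We must
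show that $r-f : U^{C_2} \to U^{\un}$ is an equivalence.

All of these constructions commute with geometric realisations in $A$, so we may
assume that $A$ is a polynomial ring over $\Z$. Then $E_A$ is a free
$A/2$-module, so it has projective dimension $1$ over $A$. The boundary map
$E_A \to \Sigma^3M_A$ is therefore null, and $M_A \to E_A$ has an $A$-linear
section. Multiplying the section by powers of $t$ gives
$M_A \simeq \bigoplus_{j \ge 0}\Sigma^{2j}E_A$. With
$T = \pi_\ast(E_A \otimes_A E_A)$ we get
\[\pi_\ast(M_A \otimes_A M_A) \cong T[t_1,t_2], \qquad
\pi_\ast(M_A \otimes_A E_A) \cong T[t_1].\]
The class $b$ acts on the first group as $t_1t_2$, which is injective. Putting
$V_1 = t_1T[t_1]$ and $V_2 = t_2T[t_2]$, we find
\[V \coloneqq \pi_\ast U^{\un} = V_1 \oplus V_2, \qquad \pi_\ast U^\phi = V_2.\]
The map $U^\phi \to U^{\un}$ through which $r$ factors induces the inclusion of
$V_2$.

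The $C_2$-action exchanges $V_1$ and $V_2$. So $\pi_\ast U_{hC_2} = V_{C_2}$, and
the norm $V_{C_2} \to V^{C_2}$ is an isomorphism. Isotropy separation then gives
a short exact sequence
\[0 \to V_{C_2} \to \pi_\ast U^{C_2} \to V_2 \to 0.\]
On the subgroup, $r$ vanishes and $f$ is the norm, so $r-f$ maps it
isomorphically onto $V^{C_2}$. The whole image of $f$ lies in $V^{C_2}$, so on
quotients $r-f$ induces the evident map $V_2 \to V/V^{C_2}$. This is also an
isomorphism.
\end{proof}

\section{Homotopy groups of \texorpdfstring{$Q(\cO/\varpi^n)$}{Q(R)}}\label{sec:Q}

In this section we prove Theorem~\ref{thm:B}, by reducing from norms over $R$ to
norms over $\cO$. We write $\lg D = \log_q|D|$, which for a finite $\cO$-module
is its length.

Put $E = E_\cO$. This is the ring $\cO/2 \cong k[\varpi]/\varpi^e$ with $\cO$
acting through the Frobenius, and it is an $R$-algebra. As a module it is
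generated by $1$ and $\varpi$, and
\[E \cong \cO/\varpi^{h+\eps} \oplus \cO/\varpi^{h}.\]
Both $\Tor_0^\cO(E,E)$ and $\Tor_1^\cO(E,E)$ are killed by $2$ and have length
\[\ell \coloneqq 4h+\eps = 2e-\eps.\]
Put $B = N_\cO(E)$, so that as $\uH{\cO}$-modules
\begin{equation}\label{eq:B}
B \simeq N_\cO(\cO/\varpi^{h+\eps}) \oplus N_\cO(\cO/\varpi^h) \oplus
\big((C_2)_+ \otimes (\cO/\varpi^h \oplus \Sigma\cO/\varpi^h)\big).
\end{equation}

\subsection{Norms over \texorpdfstring{$\cO$}{O}}

\begin{lemma}\label{lem:B}
Let $j \ge 0$. The group $\pi_m(\Sigma^{j\rho}B)$ vanishes unless
$j \le m \le 2j+1$, and
\[\lg\pi_m(\Sigma^{j\rho}B) = \begin{cases}
\ell & \text{if $j \le m < 2j$,}\\
5h+2\eps & \text{if $m = 2j$ and $j$ is even,}\\
5h+\eps & \text{if $m = 2j$ and $j$ is odd,}\\
3h+\eps & \text{if $m = 2j+1$.}\end{cases}\]
It is elementary abelian except in the second case with $\eps = 1$, when it is
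the sum of $W_2(k)$ and an elementary abelian group. If $j \ge 2$ then the map
\[(\Sigma^{j\rho}B)^{C_2} \to \Sigma^jB^\phi/t \simeq \Sigma^j(E \otimes_\cO E)\]
is an isomorphism on $\pi_j$ and $\pi_{j+1}$.
\end{lemma}
\begin{proof}
We have $\pi_\ast B^\phi = \Tor^\cO_\ast(E,E)[t]$. The homotopy orbits of
$\Sigma^{j\rho}B$ are $2j$-connective, so the map to the geometric fixed points
is bijective on $\pi_m$ for $m < 2j$ and surjective for $m = 2j$. This proves the
last statement and all the claims for $m < 2j$.

For $m \ge 2j$ we use (\ref{eq:B}). The induced summand contributes
$\cO/\varpi^h$ in degrees $2j$ and $2j+1$. The other two summands have the form
$Y = \Sigma^{j\rho}N_\cO(\cO/x)$, where $x = \varpi^c$ divides $2$. By
Lemmas~\ref{lem:point}(i) and~\ref{lem:cyclic}, $Y^{C_2}$ is the middle term of a
cofibre sequence whose first term has homotopy $\cO/x$ in degrees $j$ to $2j+1$,
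and whose last term has homotopy $\cO/x$ in degrees $j$ to $2j$. So
$\pi_{2j+1}Y \cong \cO/x$, and the higher groups vanish.

Suppose $j$ is odd. The same sequence shows that
$\sum_{m=j}^{2j}(-1)^m\lg\pi_mY = 0$. The groups $\pi_mY^\phi$ for $m \ge j$ all
have the length of $E/xE$, and they agree with $\pi_mY$ for $m < 2j$. Hence
$\pi_{2j}Y$ has this length too, and its surjection onto $\pi_{2j}Y^\phi$ is an
isomorphism. The two values of $c$ together contribute an elementary abelian
group of length $\ell$.

Suppose $j$ is even. The map $u^{j/2} : \Sigma^{2j}N_\cO(\cO/x) \to Y$ is an
underlying equivalence. Its cofibre has geometric fixed points
$\Sigma^j(M_\cO/t^{j/2}) \otimes_\cO \cO/x$, whose homotopy lies in degrees below
$2j$. So $\pi_{2j}Y \cong \cO/(x^2,2x) = \cO/\varpi^{2c}$. This is killed by $2$
unless $2c = e+1$, in which case its additive group is $W_2(k) \oplus k^{e-1}$.
Adding up the three summands gives the result.
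\end{proof}

\subsection{Decomposition of the norm over \texorpdfstring{$R$}{R}}

The next proof uses an equivariant version of the periodicity operator of a
hypersurface ring \cite{Eis}.

\begin{proposition}\label{prop:split}
There is an equivalence of $B$-modules
\[N_R(E) \simeq \bigoplus_{j \ge 0}\Sigma^{j\rho}B.\]
\end{proposition}
\begin{proof}
Put $C = N_R(E)$. The definitions give $C \simeq \uH{R} \otimes_{N_\cO(R)} B$.
Tensoring the sequence of Lemma~\ref{lem:cyclic} for $x = \varpi^n$ with $B$, we
get a cofibre sequence of $B$-modules
\[\Sigma^\sigma C \xrightarrow{\partial} B \to C \xrightarrow{\chi} \Sigma^\rho C.\]
We claim that there are classes $\gamma_j \in \pi_{j\rho}C$ with $\gamma_0 = 1$
and $\chi(\gamma_{j+1}) = \gamma_j$. Given $\gamma_j$, the obstruction to finding
$\gamma_{j+1}$ is $\partial(\gamma_j) \in \pi_{j\rho+\sigma}B$.

For each of the first two summands of (\ref{eq:B}), Lemmas~\ref{lem:cyclic}
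and~\ref{lem:point}(ii) give a surjection
\[\pi_{j\rho}\uH{\cO/x} \to \pi_{j\rho+\sigma}N_\cO(\cO/x).\]
For $j \ge 1$ its source is zero. For $j = 0$ its composite with restriction is
an isomorphism. The induced summand has underlying homotopy only in degrees $0$
and $1$, and its restriction maps are injective. So $\pi_{j\rho+\sigma}B = 0$ for
$j \ge 1$, and $\res : \pi_\sigma B \to \Tor_1^\cO(E,E)$ is injective.

It remains to show that $\res(\partial(1)) = 0$. This class comes from
$\Tor_1^\cO(R,R)$. The map $R \to E$ factors through $\cO/x$ with
$x = \varpi^{h+\eps}$, and $\Tor_1^\cO(R,R) \to \Tor_1^\cO(\cO/x,\cO/x)$ is the
natural map
\[(\varpi^n)/(\varpi^{2n}) \to (x)/(x^2).\]
This is zero because $n \ge e+1 \ge 2(h+\eps)$, which proves the claim.

The classes $\gamma_j$ define a map $\gamma : \bigoplus_j\Sigma^{j\rho}B \to C$.
It extends to a map of cofibre sequences which is the identity on $B$ and is
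$\Sigma^\rho\gamma$ on the quotients by $B$. So the cofibre $Z$ of $\gamma$
satisfies $Z \simeq \Sigma^\rho Z$. As $Z$ is connective, it is zero.
\end{proof}

\begin{remark}
For $R = \Z/4$ we have $E = \Z/2$. Together with Lemma~\ref{lem:B}, the
proposition then computes all of the non-abelian derived functors studied in
\cite{Rea} Section~3.1. Wherever two possibilities are left open there, the
larger group occurs.
\end{remark}

\begin{lemma}\label{lem:ER}
There is an equivalence of $R$-modules $E_R \simeq E \oplus \Sigma E$.
\end{lemma}
\begin{proof}
We work with simplicial commutative rings. We have $R = \cO \otimes_{\Z[y]} \Z$,
where $y$ maps to $\varpi^n$ and to $0$. So the homotopy classes of $\cO$-algebra
maps $R \to S$, if there are any, form a torsor under $\pi_1S$, naturally in $S$.

Put $S = R \otimes_\Z \F_2 = \cO/2 \otimes_{\Z[y]} \Z$. As $y$ maps to zero in
$\cO/2$, we have $S \simeq \cO/2 \oplus \Sigma\cO/2$ as $\cO/2$-modules. Consider
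two $\cO$-algebra maps $R \to S$: the reduction map, and the composite
$R \to \cO/2 \to S$. The Frobenius is an $\cO$-algebra map $S \to E_R$ which is
zero on $\pi_1$ (see the proof of \cite{BS} Proposition~11.6), so the two maps
become homotopic after composing with it. By naturality of the Frobenius, the
structure map of $E_R$ is therefore the composite
\[R \to \cO/2 \xrightarrow{x \mapsto x^2} \cO/2 \to S.\]
Restricting the splitting of $S$ along the first two maps gives the result.
\end{proof}

\subsection{Action of the maps \texorpdfstring{$f$}{f} and \texorpdfstring{$r$}{r}}

The first part of the following appeared as Theorem~\ref{thm:B}. We will need the
second part to find the order of $P(i,4)$.

\begin{theorem}\label{thm:Q}
For $m \ge 3$ the group $Q_m(R)$ is as described in Theorem~\ref{thm:B}. All the
groups $Q_m(R)$ are finite, and for $j \ge 3$ we have
\[\sum_{m<j}(-1)^{j-1-m}\lg Q_m(R) = s_j.\]
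\end{theorem}
\begin{proof}
Lemma~\ref{lem:ER} and Proposition~\ref{prop:split} give an equivalence of
$\uH{\cO}$-modules
\[N_R(E_R) \simeq \bigoplus_{j \ge 0}\Sigma^{j\rho}B \oplus
\bigoplus_{j \ge 1}\Sigma^{j\rho}B \oplus
\big((C_2)_+ \otimes \Sigma(E \otimes_R E)\big).\]
By the underlying equivalence of Proposition~\ref{prop:split}, the last summand
contributes an elementary abelian group of length $\ell$ in each positive degree.

The map $r$ is defined for any $\uH{\Z}$-module, so it respects this
decomposition. The target of $r$ is zero for the last summand, and for
$\Sigma^{j\rho}B$ it has homotopy only in degrees $j$ and $j+1$. Let $m \ge 3$.
By Lemma~\ref{lem:B}, the four summands with $j \in \{m-1,m\}$ are mapped by $r$
isomorphically onto $\pi_m(E_R \otimes_R E_R)$. The map $f$ is zero on $\pi_m$ of
these summands, since their underlying spectra are $(2m-2)$-connective. So $r-f$
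is split surjective on $\pi_m$ for $m \ge 3$, and $Q_m(R)$ is isomorphic to
$\pi_m$ of the sum of the remaining summands. These include two copies of
$\Sigma^{\lfloor m/2\rfloor\rho}B$, so Lemma~\ref{lem:B} gives the claim about the
group structure.

For the orders, put
\[\delta_m = \lg\pi_mN_R(E_R) - \lg\pi_m(E_R \otimes_R E_R).\]
Lemma~\ref{lem:B} gives $\delta_0 = h+\eps$ and $\delta_1 = 3h+\eps$, so
$\delta_1-\delta_0 = s_2$. For $m \ge 2$ there are $\lceil m/2\rceil$ integers $j$
with $j \le m < 2j$, and so
\begin{align*}
\delta_m &= (2\lceil m/2\rceil+1-4)\,\ell +
2\lg\pi_m(\Sigma^{\lfloor m/2\rfloor\rho}B)\\
&= (4m-2)h + \eps \cdot \begin{cases}
m+1 & \text{if $m \equiv 0 \bmod 4$,}\\
m & \text{if $m$ is odd,}\\
m-1 & \text{if $m \equiv 2 \bmod 4$.}\end{cases}
\end{align*}
In each case this equals $s_m+s_{m+1}$. Since $r-f$ is surjective in degrees at
least $3$, we have $\lg Q_m(R) = \delta_m$ for $m \ge 3$. For the same reason the
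alternating sum in the statement equals $\sum_{m<j}(-1)^{j-1-m}\delta_m$, which
telescopes to $s_j$.
\end{proof}

\begin{remark}\label{rem:relative}
We have $E_k \simeq k \oplus \Sigma k$. By Lemma~\ref{lem:point}(i), both terms
defining $Q(k)$ then have homotopy groups $k$, $k^2$, $k$ in degrees $0$, $1$,
$2$, and no others. So $Q_m(k) = 0$ for $m \ge 3$, and
$\sum_m(-1)^m\lg Q_m(k) = 0$. Let $Q(R,\fm)$ be the fibre of $Q(R) \to Q(k)$. It
follows that $Q_m(R,\fm) \cong Q_m(R)$ for $m \ge 3$, and that
Theorem~\ref{thm:Q} also holds for $Q(R,\fm)$.
\end{remark}

\section{Homotopy groups of \texorpdfstring{$\TCR(\cO/\varpi^n)$}{TCR(R)}}\label{sec:TCR}

Put $X = \TCR(R,\fm)$. We have two families of long exact sequences. The first is
(\ref{eq:a}):
\begin{equation}\label{eq:seqa}
\dotsb \to P(i+1,d-1) \xrightarrow{a} P(i,d) \xrightarrow{\res} K_{2i+d}
\xrightarrow{\tr} P(i+1,d-2) \to \dotsb.
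\end{equation}
The spectrum $X/b$ has contractible underlying spectrum, so $a$ acts invertibly
on it, and Theorem~\ref{thm:cofibre} gives
$\pi_{i\rho+d}(X/b) \cong Q_{i+d}(R,\fm)$. This yields the second:
\begin{equation}\label{eq:seqb}
\dotsb \to P(i+4,d-8) \xrightarrow{b} P(i,d) \to Q_{i+d}(R,\fm) \to
P(i+4,d-9) \to \dotsb.
\end{equation}

\subsection{The gap and the splitting}

\begin{lemma}\label{lem:gap}
The groups $P(i,d)$ are finite, and for fixed $i$ they vanish for $d \ll 0$. For
all $i$ we have $P(i,-4) = P(i,-3) = 0$, and $\res : P(i,-2) \to K_{2i-2}$ is an
isomorphism. For $i \ge i_0$, so is $\res : P(i,-1) \to K_{2i-1}$.
\end{lemma}
\begin{proof}
Consider the filtration that Theorem~\ref{thm:park} induces on $X$. The graded
pieces with $j \le 0$ vanish, since $\Z_2(j) = 0$ for $j < 0$ and
$\Z_2(0)(R) \simeq \Z_2(0)(k)$. By Theorem~\ref{thm:akn}, for $j \ge 1$ the $j$th
piece is an extension of spectra $\Sigma^{j\rho-s}\uH{D}$ with $D$ finite and
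$s \in \{1,2\}$. It is $(j-2)$-connective, so by completeness only finitely many
pieces contribute to each homotopy group. This proves the first sentence.

If $d \in \{-4,-3\}$ then $-3 \le d+s \le -1$, so Lemma~\ref{lem:point}(ii) gives
$P(i,d) = 0$. Now (\ref{eq:seqa}) with $d = -2$ gives the first isomorphism. With
$d = -1$ it gives an exact sequence $K_{2i} \to P(i,-1) \to K_{2i-1} \to 0$, and
hence the second.
\end{proof}

\begin{theorem}\label{thm:splitting}
For $d \ge 5$ and all $i$ we have
\[P(i,d) \cong Q_{i+d}(R,\fm) \oplus P(i+4,d-8).\]
\end{theorem}
\begin{proof}
Put $m = i+d$. In (\ref{eq:seqb}) the map $P(m-5,5) \to Q_m(R,\fm)$ lies between
$P(m-1,-3)$ and $P(m-1,-4)$, so it is an isomorphism by Lemma~\ref{lem:gap}. It
factors as
\[P(m-5,5) \xrightarrow{a^{d-5}} P(i,d) \to Q_m(R,\fm),\]
so the second map is split surjective. The same statement for $d+1$ shows that
$b : P(i+4,d-8) \to P(i,d)$ is injective.
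\end{proof}

\begin{corollary}\label{cor:geo}
For all $m$ we have $\pi_m\TCR(R)^\phi \cong \bigoplus_{j \ge 0}Q_{m-4j}(R)$.
\end{corollary}
\begin{proof}
The map $\pi_m\TCR(R)^\phi \to Q_m(R)$ is bijective for $m \le 2$, as
$\TCR(R)^\phi$ is $(-1)$-connective. For $m \ge 3$ it is split surjective, since
the isomorphism $P(m-5,5) \to Q_m(R)$ factors through it. Now use induction and
the long exact sequence of Theorem~\ref{thm:cofibre}.
\end{proof}

\begin{remark}\label{rem:read}
For $R = \Z/4$ the corollary gives $\log_2|\pi_m\TCR(R)^\phi| = m^2/8+O(m)$, so
the lower bound of \cite{Rea} has the correct leading term. However it disagrees
with some of the low degree values there. For example it gives
$\pi_3 \cong Q_3(R) \oplus \pi_{-1} \cong (\Z/2)^4$, where \cite{Rea} has a group
of order $2^6$.

The difference comes from the description of $r$ in \cite{Rea} Section~2.3, by
which the image of $r$ on $\pi_m(\Sigma^{j\rho}N_R(\Z/2))$ has order at most $2$.
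For $j \le m < 2j$ this group has order $2^{m-j+1}$, and $r$ is injective on it
because the homotopy orbits are $2j$-connective. The computations of $\THR$ and
the growth estimates in \cite{Rea} do not use that description.
\end{remark}

\subsection{Transfers and extensions}

We have now reduced to the range $-1 \le d \le 4$. The next lemma identifies the
maps and extensions that occur there. We prove it for a general $\Z/2$-spectrum,
so that the constants can be read off from Atiyah's Real $K$-theory
$K\mathbb{R}$ \cite{Ati}.

Let $Y$ be a $\Z/2$-spectrum with $\pi_1Y^{\un} = 0$. Let $g$ be a generator of
$\pi_2(\Sph/\eta) \cong \Z$, and let $g'$ be a generator of
$\pi_2(\Sph/2) \cong \Z/4$. The class $g'$ projects to $\eta$ on the top cell. Any
$z \in \pi_0Y^{\un}$ extends over $\Sph/\eta$, and
$v(z) \in \pi_2(Y^{\un})/2$ is the image of $g$. If $2z = 0$ then $z$ extends over
$\Sph/2$, and $w(z) \in \pi_2(Y^{\un})/2$ is the image of $g'$. These are the
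Toda brackets of the introduction.

\begin{lemma}\label{lem:toda}
Suppose also that $\pi_\sigma Y = 0$, and that restriction gives isomorphisms
$\pi_0Y \cong \pi_0Y^{\un}$ and $\pi_\rho Y \cong \pi_2Y^{\un}$. Use these to
identify the groups.
\begin{enumerate}[(i)]
\item For $z \in \pi_0Y^{\un}$, the transfer of $z$ to $\pi_{1-\sigma}Y$ is
$a^2v(z)$.
\item For $y \in \pi_{1-\sigma}Y$ we have $2\,\res(y) = 0$ and
$2y = a^2w(\res(y))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The subgroup $2\pi_\rho Y$ consists of transfers, so it is killed by $a$ and the
formulas make sense. We will repeatedly use the following consequence of
(\ref{eq:a}): if $\pi_1Z^{\un} = 0$, then every class in $\pi_{1-\sigma}Z$ with
zero restriction lies in $a^2\pi_\rho Z$.

For (i), let $F_0$ be the cofibre of $\tilde\eta : S^\sigma \to S^0$, with
underlying spectrum $\Sph/\eta$. The class $\tr(1) \in \pi_{1-\sigma}F_0$ has zero
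restriction. So $\tr(1) = a^2\xi$, where $\res(\xi) = \lambda g$ for some integer
$\lambda$. Since $\pi_\sigma Y = 0$, the class $z$ extends to a map $F_0 \to Y$,
and so $\tr(z) = \lambda a^2v(z)$. For $Y = K\mathbb{R}$ the transfer is the
realification map $\pi_2KU \to \pi_2KO$, which is non-zero. Hence $\lambda$ is
odd.

For (ii), let $F$ be the cofibre of $[\Z/2] : S^0 \to F_0$. Then
$\pi_0F^{\un} = \Z/2$ and $\pi_1F^{\un} = 0$, and $\pi_2F^{\un}$ is generated by
$g$ and $g'$. The map $[\Z/2]$ factors through the transfer $S^0 \to (\Z/2)_+$,
whose cofibre is $S^{1-\sigma}$. This gives a class $\tau \in \pi_{1-\sigma}F$
which restricts to the generator and projects to $\pm a$ under $F \to S^1$. So
$2\tau = a^2\xi'$, where $\res(\xi') = \mu g+\nu g'$ for some integers $\mu$ and
$\nu$.

The projection of $\xi'$ is a class in $\pi_\sigma\Sph$ whose product with $a^2$
is $\pm2a$. It has degree $\pm2$ on geometric fixed points, so it is
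$\pm\tilde\eta$. Its underlying class is therefore $\eta$, and $\nu$ is odd.

Now put $z = \res(y)$. By (\ref{eq:a}) the transfer of $z$ to $\pi_0Y$ vanishes,
that is, $[\Z/2]z = 2z = 0$. So $z$ extends to a map $F \to Y$. The image of
$\tau$ differs from $y$ by an element of $a^2\pi_\rho Y$, which is killed by $2$.
Hence
\[2y = a^2\big(\mu v(z)+w(z)\big).\]
Finally take $Y = K\mathbb{R}/2$, and let $y$ generate
$\pi_{1-\sigma}Y \cong \pi_2(KO/2) \cong \Z/4$. Then $z = 1$, and both $v(1)$ and
$w(1)$ are the Bott class in $\pi_2(KU/2)$. Since $2y \ne 0$, the integer $\mu$ is
even.
\end{proof}

\begin{proposition}\label{prop:window}
For $i \ge i_0$ and $0 \le d \le 3$, the group $P(i,d)$ is as described in
Theorem~\ref{thm:C}.
\end{proposition}
\begin{proof}
We use (\ref{eq:seqa}) with increasing $d$. All the even $K$-groups that occur
are zero. By Lemma~\ref{lem:gap}, the transfer
$K_{2i+1} \to P(i+1,-1) \cong K_{2i+1}$ is multiplication by $2$. Taking $d = 0$
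gives $P(i,0) \cong K_{2i+1}/2$. Taking $d = 1$ then gives
\[0 \to K_{2i+3}/2 \xrightarrow{a^2} P(i,1) \xrightarrow{\res} K_{2i+1}[2] \to 0.\]
By Lemma~\ref{lem:gap}, the spectrum $Y = \Sigma^{1-(i+1)\rho}X$ satisfies the
hypotheses of Lemma~\ref{lem:toda}, and $\pi_{1-\sigma}Y = P(i,1)$. So this
extension is given by $w$, and $\tr : K_{2i+1} \to P(i,1)$ is $a^2v$.

Taking $d = 2$ identifies $P(i,2)$ with the cokernel of
$a^2v : K_{2i+3} \to P(i+1,1)$. This gives the second short exact sequence
together with its extension class. Taking $d = 3$ gives the third sequence, and so
\[|P(i,3)| = |\overline{K}_{2i+7}|\,|K_{2i+5}[2]| \cdot
\frac{|K_{2i+3}|\,|\overline{K}_{2i+5}|}{|K_{2i+5}/2|}
= |K_{2i+3}|\,|\overline{K}_{2i+5}|\,|\overline{K}_{2i+7}|.\]
Lastly $|K_{2i+3}| = q^{(i+2)(n-1)}$ by Theorem~\ref{thm:akn}.
\end{proof}

\subsection{Orders and asymptotic growth}

We find the order of the one remaining group by comparing Euler characteristics
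in our two long exact sequences.

\begin{proposition}\label{prop:four}
For $i \ge i_0$, the group $P(i,4)$ embeds in $Q_{i+4}(R)$ and has order
$q^{s_{i+5}}\,|\overline{K}_{2i+7}|$.
\end{proposition}
\begin{proof}
The embedding comes from (\ref{eq:seqb}), since $P(i+4,-4) = 0$. For any $j$ put
\[\psi(j) = \sum_{d \le -3}(-1)^d\lg P(j,d) = \sum_{d \le -4}(-1)^d\lg P(j,d).\]
These sums are finite by Lemma~\ref{lem:gap}. The part of (\ref{eq:seqa}) that
begins at $P(j+1,-4) = 0$ gives
\[\psi(j)+\psi(j+1) = \sum_{m \le 2j-3}(-1)^m\lg K_m.\]
Hence $\psi(j+2)-\psi(j) = \lg K_{2j-2}-\lg K_{2j-1}$.

Next take the part of (\ref{eq:seqb}) that begins at $P(i+4,-4) = 0$. By
Theorem~\ref{thm:Q} and Remark~\ref{rem:relative} it gives
\[\sum_{d \le 4}(-1)^d\lg P(i,d) = \psi(i+4)+s_{i+5}.\]
Subtracting $\psi(i)$ and using $K_{2i+2} = 0$, we get
\[\sum_{d=-2}^{4}(-1)^d\lg P(i,d) =
s_{i+5}+\lg K_{2i-2}-\lg K_{2i-1}-\lg K_{2i+3}.\]
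On the other hand, Lemma~\ref{lem:gap} and Proposition~\ref{prop:window} show that
\[\sum_{d=-2}^{3}(-1)^d\lg P(i,d) =
\lg K_{2i-2}-\lg K_{2i-1}-\lg K_{2i+3}-\lg\overline{K}_{2i+7}.\]
The difference is $\lg P(i,4) = s_{i+5}+\lg\overline{K}_{2i+7}$.
\end{proof}

Theorem~\ref{thm:C} is the combination of Lemma~\ref{lem:gap},
Theorem~\ref{thm:splitting}, Remark~\ref{rem:relative} and
Propositions~\ref{prop:window} and~\ref{prop:four}.

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Write $m-2i = 8J+d$ with $-3 \le d \le 4$. For $J \ge 0$, Theorem~\ref{thm:C}
gives
\[P(i,m-2i) \cong P(i+4J,d) \oplus \bigoplus_{l=0}^{J-1}Q_{m-i-4l}(R).\]
We have $\lg P(i+4J,d) = O(m)$ by Theorems~\ref{thm:C} and~\ref{thm:akn}, and
$\lg Q_x(R) = \ell x+O(1)$ by Theorem~\ref{thm:B}. The sum has $m/8+O(1)$ terms,
whose average index is $3m/4+O(1)$. This gives the asymptotic formula.

For $R = \Z/2^n$ we have $Q_x(R) \cong (\Z/2)^x$ for odd $x \ge 3$. In both of the
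stated cases $d = -3$, so the first summand vanishes. The ranks are
\[\sum_{l=0}^{j}(8j+5-4l) = (j+1)(6j+5), \qquad
\sum_{l=0}^{j-1}(8j-1-4l) = j(6j+1). \qedhere\]
\end{proof}

\phantomsection
\end{document}
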